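\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem*{theo*}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\pslr}{\mathrm{PSL}(2,\R)}
\newcommand{\pslz}{\mathrm{PSL}(2,\Z)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title[The exact error term on Veech wind-tree models]{The exact error term in the counting problem on Veech wind-tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
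The number of families of periodic trajectories of length at most $L$ on a Veech wind-tree billiard is known to be $cL^2$ up to a power saving error. We determine this error. Apart from finitely many powers of $L$ due to small eigenvalues of the Veech group, it is asymptotic to $\kappa L^{2\delta}(\log L)^{-3/2}$ with $\kappa>0$, and it has a complete expansion in powers of $1/\log L$. The exponent $2\delta$ lies in $[1+1/\sqrt3,2)$ and can be arbitrarily close to $2$. For square obstacles of side $1/2$ we prove that $8/5<2\delta\le 7/4$.
\end{abstract}

\maketitle

\section{Introduction}

A periodic wind-tree billiard is the plane with a copy of one obstacle removed around each point of $\Z^2$. The model goes back to P.~and T.~Ehrenfest, and its periodic form to J.~Hardy and J.~Weber~\cite{HW}. For rectangular obstacles, the flow in a typical direction is recurrent, by A.~Avila and P.~Hubert~\cite{AH}, and has diffusion rate $2/3$, by V.~Delecroix, P.~Hubert and S.~Leli\`evre~\cite{DHL}. Following V.~Delecroix and A.~Zorich~\cite{DZ}, we allow as obstacle any polygon with horizontal and vertical sides that is symmetric in both coordinate axes.

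Let $N(\Pi,L)$ count the families of periodic trajectories of length at most $L$ on such a billiard $\Pi$, modulo $\Z^2$. On a compact translation surface whose Veech group is a lattice, W.~Veech~\cite{Ve1,Ve2} showed that the analogous function is a finite combination of powers of $L$, led by $L^2$, up to $O(L^{4/3})$. The wind-tree problem was taken up by A.~Pardo, who obtained quadratic asymptotics in~\cite{Pa1}; see~\cite{AP} for other periodic surfaces. For \emph{Veech wind-tree billiards}, those whose underlying compact surface is a Veech surface, he also bounded the error. This class contains all tables with rational side lengths.

\begin{theo*}[Pardo~\cite{Pa2}]
For every Veech wind-tree billiard $\Pi$ there are $c(\Pi)>0$ and $\delta'<1$ with $N(\Pi,L)=c(\Pi)L^2+O(L^{2\delta'})+O(L^{4/3})$. For square obstacles of side $1/2$ one can take $\delta'<0.9885$.
\end{theo*}

\subsection{Asymptotic expansions for wind-tree models}

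We replace this upper bound by an asymptotic expansion.

\begin{theo}\label{theo:main}
Let $\Pi$ be a Veech wind-tree billiard. There are a number $\delta=\delta(\Pi)$ with
\[\tfrac12+\tfrac1{2\sqrt3}\le\delta<1,\]
finitely many (possibly no) pairs $(c_j,s_j)\in\R\times[\delta,1)$, and real numbers $\kappa_0>0$, $\kappa_1,\kappa_2,\dots$ such that, for every $n\ge1$,
\[N(\Pi,L)=c(\Pi)L^2+\sum_jc_jL^{2s_j}+\frac{L^{2\delta}}{(\log L)^{3/2}}\Biggl(\sum_{k=0}^{n-1}\frac{\kappa_k}{(\log L)^k}+O\Bigl(\frac1{(\log L)^n}\Bigr)\Biggr)\]
as $L\to\infty$.
\end{theo}

As in Veech's formula, the $s_j(1-s_j)$ are Laplace eigenvalues of a finite index subgroup of the Veech group. The last term has no counterpart on compact Veech surfaces. The number $\delta$ is the larger of the critical exponents of the kernels of two monodromy representations (see \S\ref{sect:monodromy}).

\begin{coro}\label{coro:lower}
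For every Veech wind-tree billiard, $|N(\Pi,L)-c(\Pi)L^2|\ge L^{1.577}$ for all large $L$. For every $\epsilon>0$ there is a wind-tree billiard with rational side lengths such that $|N(\Pi,L)-c(\Pi)L^2|\ge L^{2-\epsilon}$ for all large $L$.
\end{coro}

\subsection{Explicit estimates}

For square obstacles of side $1/2$ there are no terms $L^{2s_j}$, and the exponent $1.977$ of~\cite{Pa2} can be lowered to $7/4$.

\begin{theo}\label{theo:example}
If $\Pi$ has square obstacles of side $1/2$, then
\[N(\Pi,L)-c(\Pi)L^2\sim\kappa_0\frac{L^{2\delta}}{(\log L)^{3/2}},\qquad\text{with }\ \kappa_0>0\ \text{ and }\ \frac45<\delta\le\frac78.\]
\end{theo}

We have no closed formula for $\delta$, and we do not know whether terms $L^{2s_j}$ actually occur for some other table.

\subsection{Strategy of the proof}

We keep the division into good and bad cylinders of~\cite{AH,Pa1,Pa2}. Veech's formula counts the good ones. The relevant bad ones form finitely many orbits of the kernel $K$ of a representation of the Veech group in $\pslz$. We count such an orbit by showing that its Eisenstein series has a square-root branch point at the critical exponent of $K$.

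To this end we use the period map, which presents $K\backslash\H$ as a finite branched cover of $\H$ with a discrete set of points removed. It turns Brownian motion on $K\backslash\H$ into a walk on the Farey graph. The excursions of this walk solve a fixed point equation in a Banach space, which we treat by S.~Lalley's method for free groups~\cite{La}. The exponent $3/2$ is familiar from local limit theorems, such as those of Lalley, Gou\"ezel--Lalley~\cite{GL}, Dussaule~\cite{Du} and Ledrappier--Lim~\cite{LL}. These concern finitely supported walks or compact quotients, whereas here the cusps produce jumps with polynomial tails. We must show that these jumps do not govern the singularity. This is the analogue of the spectral non-degeneracy of Dussaule--Gekhtman~\cite{DG}, and we prove it when the critical exponent exceeds $3/4$.

Flat geometry then guarantees this condition. The bottom of the spectrum of $K\backslash\H$ is at most a quarter of a Lyapunov exponent, and a convex corner of the obstacle forces that exponent to be at most $2/3$.

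\subsection{Structure of the paper}

Notation and known results are collected in \S\ref{sect:background}. In \S\ref{sect:counting} we count one orbit of $K$, and in \S\ref{sect:vwtb} we deduce Theorem~\ref{theo:main} and Corollary~\ref{coro:lower}. Theorem~\ref{theo:example} is proved in \S\ref{sect:estimates}. Appendix~\ref{sect:appendix} establishes the square-root singularity and makes no use of flat surfaces.

\section{Background}\label{sect:background}

\subsection{Wind-tree model}

Let $T$ be the torus $\R^2/\Z^2$ with the interior of the obstacle removed. The compact translation surface $X=X(\Pi)$ consists of four copies of $T$, indexed by signs $(\epsilon_1,\epsilon_2)$ and carrying the form $\omega=\epsilon_1dx+i\epsilon_2dy$. They are glued so that $\epsilon_1$ changes across vertical sides and $\epsilon_2$ across horizontal sides. Put $h=[dx]$ and $v=[dy]$ in $H^1(X,\Z)$. As in~\cite{Pa2}, $N(\Pi,L)$ is the number of cylinders $C$ of $X$ whose core curve $\gamma_C$ has length at most $L$ and satisfies $h(\gamma_C)=v(\gamma_C)=0$.

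Three commuting involutions act on $X$: the map $\sigma_1$ changes the signs of $x$ and $\epsilon_1$, the map $\sigma_2$ those of $y$ and $\epsilon_2$, and $\iota$ those of $\epsilon_1$ and $\epsilon_2$. The quotients
\[\pi_h:X\to E_h=X/\langle\sigma_2,\iota\rangle,\qquad\pi_v:X\to E_v=X/\langle\sigma_1,\iota\rangle\]
are tori, namely the doubles of the annuli $T\cap\{0\le y\le\frac12\}$ and $T\cap\{0\le x\le\frac12\}$. For $f\in\{h,v\}$, the class $f$ is the pull-back of a non-zero class on $E_f$ (see~\cite{DZ}).

\subsection{Good and bad cylinders}

A cylinder $C$ is \emph{$f$-good} if $\pi_{f*}\gamma_C=0$ in $H_1(E_f,\Z)$. It is \emph{$f$-bad} if $\pi_{f*}\gamma_C\ne0$ and $f(\gamma_C)=0$. Thus
\begin{equation}\label{eq:split}
N(\Pi,L)=N_{gg}(L)+N_{bg}(L)+N_{gb}(L)+N_{bb}(L),
\end{equation}
where the two indices record the type with respect to $h$ and to $v$.

\begin{lemm}\label{lemm:exist}
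The families counted by $N_{bg}$ and $N_{gb}$ are non-empty.
\end{lemm}

\begin{proof}
Consider the trajectory bouncing between two neighbouring obstacles along the axis $y=0$. Its image in $E_h$ runs back and forth along a segment. Its image in $E_v$ runs twice around the double of an arc joining the two boundary circles of the annulus. So its cylinder is $h$-good and $v$-bad. The axis $x=0$ gives the other type.
\end{proof}

\subsection{Monodromy and period maps}\label{sect:monodromy}

From now on $X$ is a Veech surface. For $z\in\H$ let $X_z$ be the surface defined by $\omega_z=\Re\omega+z\Im\omega$, so that $X_i=X$. Fix a torsion-free finite index subgroup $\Gamma$ of the affine group that commutes with $\sigma_1,\sigma_2,\iota$, fixes the cone points, and acts trivially on both groups $H_1(E_f,\Z/3)$. Its action on the parameter $z$ makes $\Gamma$ a non-uniform lattice in $\pslr$. By~\cite{Ve1}, there are finitely many $\Gamma$-orbits of cylinders, and the stabilizer $\Gamma_C$ of a cylinder is cyclic parabolic. If $\gamma_C$ has holonomy $(p,q)$, then $y_C(z)=\Im z/|p+qz|^2$ is a height function at the corresponding cusp, and the cylinder $\gamma^{-1}C$ has length $y_C(\gamma i)^{-1/2}$.

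The action on $H_1(E_f,\Z)$ defines $\rho_f:\Gamma\to\pslz$, with torsion-free image. We write $K_f$ for its kernel, $\delta_f$ for the critical exponent of $K_f$, and
\[\delta(\Pi)=\max(\delta_h,\delta_v).\]
By~\cite[\S4.2]{Pa2}, $\delta_f<1$. The modulus of the quotient torus of $X_z$ is a holomorphic $\rho_f$-equivariant map $\tau_f:\H\to\H$, the \emph{period map}.

If $C$ is $f$-bad, a power of the generator of $\Gamma_C$ acts on $E_f$ as a product of Dehn twists of the same sign along disjoint curves, one of which is not null-homologous. Hence $\rho_f$ maps $\Gamma_C$ injectively to a parabolic group. Such a group fixes no point of $\H$, so $\tau_f$ is not constant, by Lemma~\ref{lemm:exist}.

\subsection{Fuchsian groups}\label{sect:fuchsian}

The Laplacian $\Delta$ is non-negative. For a Fuchsian group $K$, let $\delta(K)$ be its critical exponent and $\lambda_0(K)$ the bottom of the spectrum of $K\backslash\H$. We write $R_\lambda=(\Delta-\lambda)^{-1}$. For real $\lambda$ we extend it to all non-negative functions as $\int_0^\infty e^{\lambda t}e^{-t\Delta}dt$. We use the following facts.

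\begin{enumerate}
\item[(F1)] One has $\lambda_0(K)=\delta(K)(1-\delta(K))$ if $\delta(K)\ge1/2$, and $\lambda_0(K)=1/4$ otherwise. The equation $\Delta\phi=\lambda_0(K)\phi$ has a positive solution on $K\backslash\H$, and the kernel of $R_\lambda$ is infinite for $\lambda>\lambda_0(K)$. See~\cite{Su}.
\item[(F2)] If $K$ is normal in a non-elementary Fuchsian group $K'$ and $K'/K$ is amenable, then $\delta(K)=\delta(K')$. See~\cite{Ro}.
\item[(F3)] If $K$ is non-elementary and normal in $K'$, and $\delta(K)<\delta(K')$, then the Poincar\'e series of $K$ converges at $\delta(K)$. See~\cite{MY}, or \cite[Proposition~2.3]{Ja}.
\end{enumerate}

\section{Counting problems for kernels of monodromy representations}\label{sect:counting}

In this section and in the appendix, $\Gamma$ is a torsion-free non-uniform lattice, $\rho:\Gamma\to\pslz$ is a homomorphism with kernel $K$ and torsion-free image $G$, and $\tau:\H\to\H$ is holomorphic, non-constant and $\rho$-equivariant. Put
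\[S=\Gamma\backslash\H,\qquad M=K\backslash\H,\qquad\delta=\delta(K),\qquad\lambda_0=\lambda_0(K).\]
The map from $S$ to the modular curve induced by $\tau$ extends to a finite branched covering of the compactifications. Consequently $G$ has finite index in $\pslz$, and is a non-abelian free group. The stabilizer of a cusp of $\Gamma$ either lies in $K$ or is mapped injectively to a parabolic group. After filling in the punctures of $M$ coming from cusps of the first kind, $\tau:M\to\H$ becomes a proper branched covering of finite degree.

\begin{theo}\label{theo:orbit}
Assume $3/4<\delta<1$. Let $y_{\mathfrak a}$ be a height function at a cusp $\mathfrak a$ of $\Gamma$ whose stabilizer is not contained in $K$, and let $z_0\in\H$. There are $\epsilon>0$ and an analytic function $a$ on $[\delta-\epsilon,\delta]$, with $a(\delta)>0$, such that
\[\#\{k\in K:y_{\mathfrak a}(kz_0)\ge L^{-2}\}=\int_{\delta-\epsilon}^{\delta}a(s)\sqrt{\delta-s}\,L^{2s}\,ds+O(L^{2\delta-2\epsilon/3}).\]
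In particular this number has a complete asymptotic expansion in the functions $L^{2\delta}(\log L)^{-3/2-k}$, $k\ge0$, with positive leading coefficient.
\end{theo}

The main input is the following statement, proved in Appendix~\ref{sect:appendix}.

\begin{prop}\label{prop:sqrt}
Assume $3/4<\delta<1$. Let $P\subset G$ be a non-trivial group fixing $\infty$. Let $\varphi\ge0$ be a non-zero smooth $P$-invariant function on $M$ whose support is compact modulo $P$ and lies in $\{\Im\tau>2\}$. For every $z_0\in M$ there is a function $F$, holomorphic near $0$ and with $F'(0)<0$, such that
\[R_\lambda\varphi(z_0)=F\bigl(\sqrt{\lambda_0-\lambda}\bigr)\]
for all $\lambda\le\lambda_0$ close to $\lambda_0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:orbit}]
Let $P$ be the image of the stabilizer of $\mathfrak a$. After conjugation in $\pslz$, we may assume that $P$ fixes $\infty$; then $\Im\tau\to\infty$ as $y_{\mathfrak a}\to\infty$. Consider
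\[\cE(s)=\sum_{k\in K}y_{\mathfrak a}(kz_0)^s.\]
It is a subseries of an Eisenstein series of $\Gamma$, so it converges for $\Re s>1$.

Let $\phi\in C_c^\infty(0,\infty)$ be supported far enough out, in particular above all $y_{\mathfrak a}(kz_0)$, and put $\varphi=\sum_k\phi\circ y_{\mathfrak a}\circ k$. On functions of the height, the resolvent of $\H$ has kernel $(2s-1)^{-1}\min(y,y')^s\max(y,y')^{1-s}$ with respect to $dy'/y'^2$. Summing over $K$ gives
\begin{equation}\label{eq:unfold}
R_{s(1-s)}\varphi(z_0)=\frac{\cE(s)}{2s-1}\int_0^\infty\phi(y)y^{-s-1}dy
\end{equation}
for $\Re s>1$, and for real $s>\delta$ if $\phi\ge0$.

First take $\phi(y)=y^s\phi_0(y)$, where $\int\phi_0\,dy/y=1$, and read \eqref{eq:unfold} on $P\backslash M$. By (F2), the spectrum of this surface lies in $[\lambda_0,\infty)$. Hence $\cE$ extends holomorphically to $\{\Re s>1/2\}\setminus(1/2,\delta]$. The bound $\|R_\lambda\|\le1/|\Im\lambda|$ and elliptic regularity give $\cE(s)=O(|s|^2)$ for $3/4\le\Re s\le2$ and $|\Im s|\ge1$.

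Next take a fixed $\phi\ge0$. Since $\lambda_0-s(1-s)=(s-\delta)(s+\delta-1)$, Proposition~\ref{prop:sqrt} gives $\cE(s)=F_1(\sqrt{s-\delta})$ in a slit disc of some radius $2\epsilon<\delta-3/4$ about $\delta$. Here $F_1$ is holomorphic and $F_1'(0)<0$.

Let $n(x)$ be the counting function at $L=\sqrt x$. Take a smooth probability density $\chi$ supported in $[-1,1]$ and put $\hat\chi(s)=\int\chi(u)e^{su}du$. For $0<\eta<1$,
\[n_\eta(x)\coloneqq\int n(xe^{\eta u})\chi(u)\,du=\frac1{2\pi i}\int_{\Re s=2}\cE(s)\hat\chi(\eta s)x^s\frac{ds}s.\]
Move the contour to the line $\Re s=\delta-\epsilon$, going around the slit. The line contributes $O(\eta^{-2}x^{\delta-\epsilon})$. The slit contributes $\int_{\delta-\epsilon}^\delta a(s)\sqrt{\delta-s}\,x^sds+O(\eta x^\delta)$, where
\[a(s)=\frac{F_1(-i\sqrt{\delta-s})-F_1(i\sqrt{\delta-s})}{2\pi is\sqrt{\delta-s}},\qquad a(\delta)=-\frac{F_1'(0)}{\pi\delta}>0.\]
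Now use $n_\eta(xe^{-\eta})\le n(x)\le n_\eta(xe^\eta)$ with $\eta=x^{-\epsilon/3}$. The last assertion follows by expanding $a$ at $\delta$.
\end{proof}

\section{Veech wind-tree billiards}\label{sect:vwtb}

We examine the four terms of \eqref{eq:split}.

\subsection{Good cylinders}

The family counted by $N_{gg}$ is $\Gamma$-invariant. Veech's theorem, in the form given in~\cite[\S3.2 and \S4.1]{Pa2}, yields
\begin{equation}\label{eq:good}
N_{gg}(L)=c(\Pi)L^2+\sum_jc_jL^{2s_j}+O(L^{4/3}),
\end{equation}
where $c(\Pi)>0$, $s_j\in(1/2,1)$, and the $s_j(1-s_j)$ are the finitely many eigenvalues of $S$ in $(0,1/4)$.

\subsection{Bad cylinders}

We need two results, proved in \S\ref{sect:proof lower} and \S\ref{sect:proof gap}. Let
\[\Lambda_f(z)=\bigl(|\tau_f'(z)|\Im z/\Im\tau_f(z)\bigr)^2,\]
a function on $S$ with values in $[0,1]$, and let $\bar\Lambda_f$ be its mean.

\begin{prop}\label{prop:lower}
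One has $\lambda_0(K_f)\le\bar\Lambda_f/4\le1/6$. Hence $\delta_f\ge\frac12+\frac1{2\sqrt3}>\frac34$.
\end{prop}

\begin{lemm}\label{lemm:gap}
If $K_h\not\subset K_v$, then $\delta(K_h\cap K_v)<\delta_h$.
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $P_f\subset\rho_f(\Gamma)$ be the stabilizer of the line $\ker f\subset H_1(E_f,\R)$, an infinite cyclic group. If $C$ and $\gamma C$ are both $f$-bad, then $\rho_f(\gamma)\in P_f$. Moreover $\rho_f$ maps $\Gamma_C$ injectively onto a finite index subgroup of $P_f$. So $K_f$ acts freely on the $f$-bad cylinders, with finitely many orbits. By Proposition~\ref{prop:lower}, Theorem~\ref{theo:orbit} applies to each orbit, with $y_{\mathfrak a}=y_C$ and $z_0=i$.

The family counted by $N_{bg}$ is $K_h$-invariant, and non-empty by Lemma~\ref{lemm:exist}. Hence $N_{bg}$ has an expansion as in Theorem~\ref{theo:orbit}, with exponent $\delta_h$ and positive leading coefficient. The same holds for $N_{gb}$ with $\delta_v$.

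If $K_h\subset K_v$, the family counted by $N_{bb}$ is also $K_h$-invariant, so $N_{bb}$ vanishes or has such an expansion with exponent $\delta_h$. Otherwise, note that this family consists of finitely many orbits of $\Gamma'=\rho_h^{-1}(P_h)\cap\rho_v^{-1}(P_v)$, and that $\Gamma_C\subset\Gamma'$ for each of its members. A coset $\Gamma_C\gamma$ with $y_C(\gamma i)\ge L^{-2}$ has a representative with $d(i,\gamma i)\le2\log L+O(1)$ (see~\cite[\S3.2]{Pa2}). Thus $N_{bb}(L)=O(L^{2\delta(\Gamma')+\epsilon})$ for all $\epsilon>0$. Since $\Gamma'/(K_h\cap K_v)$ is abelian, (F2) and Lemma~\ref{lemm:gap} give $\delta(\Gamma')<\delta_h$.

Add these expansions to \eqref{eq:good}. The remainder absorbs all terms with exponent below $2\delta(\Pi)$, and these include $O(L^{4/3})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:lower}]
By Theorem~\ref{theo:main}, $|N(\Pi,L)-c(\Pi)L^2|$ is eventually at least a positive multiple of $L^{2\delta}(\log L)^{-3/2}$. This gives the first claim, since $1+1/\sqrt3>1.577$.

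For the second, by Proposition~\ref{prop:lower} it suffices to make $\bar\Lambda_h$ small. The function $\Lambda_h$ is defined, bounded and continuous on the orbit closure of any $X(\Pi)$. By the Kontsevich--Forni formula~\cite{EKZ}, its mean is the non-negative Lyapunov exponent of $H^1(E_h)$. For almost every table $\Pi$ with $4m$ convex corners, the orbit closure is a locus containing the surfaces of all nearby tables, and the exponent is $(2m)!!/(2m+1)!!$; see~\cite{DZ}. Take rational tables $\Pi_n\to\Pi$. By~\cite[Theorem~2.3]{EMM}, a limit of the invariant measures on their closed orbits is the affine probability measure on the smallest invariant manifold containing all but finitely many of the orbits involved. That manifold contains $X(\Pi)$, so it is the whole locus. Hence $\bar\Lambda_h(\Pi_n)\to(2m)!!/(2m+1)!!$, which tends to $0$ as $m\to\infty$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:lower}}\label{sect:proof lower}

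We drop the index $f$. The first inequality is in the spirit of Ledrappier's bound of $4\lambda_0$ by entropy~\cite{Le}. It is the case $\psi=1$ of
\begin{equation}\label{eq:average}
\lambda_0(K)\int_S\psi^2\le\int_S\Bigl(|\nabla\psi|^2+\frac\Lambda4\psi^2\Bigr),\qquad\psi\in H^1(S).
\end{equation}
To prove \eqref{eq:average}, take $\phi\in C_c^\infty(\H)$ with $\|\phi\|_2=1$. For $g\in\pslr$, the function $u_g=\psi\cdot(\phi\circ g\circ\tau)$ belongs to $H^1(M)$. Integrate the inequality $\lambda_0\int u_g^2\le\int|\nabla u_g|^2$ over $g\in\pslr/G$, and unfold to an integral over $S\times\pslr$. The cross term vanishes, because $\int\phi(g\zeta)^2dg$ does not depend on $\zeta\in\H$. We obtain \eqref{eq:average} with $\|\nabla\phi\|_2^2$ in place of $1/4$, and the infimum of $\|\nabla\phi\|_2^2$ is $1/4$.

The proof that $\bar\Lambda\le2/3$ is an analytic form of a slope estimate of Yu--Zuo~\cite{YZ}. A convex corner of the obstacle gives a cone point $x_0\in X$ of angle $6\pi$, at which $\pi_f$ has local degree $2$. Let $\alpha_z$ be the pull-back to $X_z$ of the holomorphic form with periods $1$ and $\tau(z)$ on the quotient torus. In a coordinate $w$ with $w^3=\int_{x_0}\omega_z$, we have $\alpha_z=(c(z)w+O(w^2))\,dw$, where $c$ is locally holomorphic and nowhere zero. Put
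\[\Phi(z)=\log\frac{|c(z)|^2(\Im z)^{2/3}}{\Im\tau(z)}.\]
Then $e^{\Phi/2}$ is the modulus of the same coefficient once $\alpha_z$ and $\omega_z$ are rescaled to have fixed $L^2$ norms. So $\Phi$ descends to $S$. Also $-\Delta\Phi=\Lambda-2/3$.

At height $y$ in a cusp of $S$, the rescaled surface contains an embedded disc of radius $r\asymp y^{-1/2}$ about $x_0$. Integrating the square of the rescaled form over this disc gives $e^\Phi r^{4/3}=O(1)$. Thus $\Phi\le\frac23\log y+O(1)$. Normalize the cusps to have width one, and let $m(y)$ be the sum over the cusps of the mean of $\Phi$ at height $y$. By Green's formula, $m'(y)\to\int_S(\Lambda-2/3)$. This limit cannot be positive, since $m(y)\le O(\log y)$.\qed

\subsubsection{Proof of Lemma~\ref{lemm:gap}}\label{sect:proof gap}

This is a version of a theorem of Kesten~\cite{Ke}. Let $M=K_h\backslash\H$, $\lambda_0=\lambda_0(K_h)$ and $M'=(K_h\cap K_v)\backslash\H$. The deck group $\rho_v(K_h)$ of $M'\to M$ is a non-trivial normal subgroup of a non-abelian free group, so it contains a free group of rank two. Let $S_0\subset S$ be compact with complement a union of cusps, and let $M_0'$ be its preimage in $M'$. Choose a compact connected smooth domain $Q\subset M$ whose projection contains $S_0$ and whose fundamental group has non-amenable image in the deck group. By Brooks' theorem~\cite{Br}, $\int|\nabla w|^2\ge c\int w^2$ on the preimage of $Q$, for all $w\in C_c^\infty(M')$. Since $\Gamma$ acts on $M'$, the same $c>0$ serves for every translate of $Q$ by $\rho_h(\Gamma)$.

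Let $\phi>0$ solve $\Delta\phi=\lambda_0\phi$ on $M$. By Harnack's inequality on these translates, which overlap boundedly, every $u\in C_c^\infty(M')$ satisfies
\[\int\bigl(|\nabla u|^2-\lambda_0u^2\bigr)=\int\phi^2|\nabla(u/\phi)|^2\ge c'\int_{M'_0}u^2.\]
If $\phi_1>0$ is smooth on $S$ and equals $y^{1/2}$ in the cusps, then also
\[\int|\nabla u|^2\ge\int\frac{\Delta\phi_1}{\phi_1}u^2\ge\frac14\int u^2-C\int_{M_0'}u^2.\]
As $\lambda_0<1/4$, the two inequalities give $\lambda_0(K_h\cap K_v)>\lambda_0$. Conclude by (F1).\qed

\section{Explicit estimates for the $(1/2,1/2)$ wind-tree model}\label{sect:estimates}

Let the obstacles be squares of side $1/2$. By~\cite[\S2.3.2]{Pa2}, the group $\Gamma(2)$ acts affinely on $X$ and preserves both spaces $\pi_f^*H^1(E_f)$. Up to exchanging the two coordinates, each $\rho_f$ is given by
\[\begin{psmallmatrix}1&2\\0&1\end{psmallmatrix}\mapsto\begin{psmallmatrix}1&3\\0&1\end{psmallmatrix},\qquad\begin{psmallmatrix}1&0\\2&1\end{psmallmatrix}\mapsto\begin{psmallmatrix}1&0\\1&1\end{psmallmatrix}.\]

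\subsection{Good cylinders}

Formula \eqref{eq:good} holds with $S=\Gamma(2)\backslash\H$, which has no eigenvalue in $(0,1/4)$; see~\cite{Hu}. So there are no terms $L^{2s_j}$.

\subsection{Bad cylinders}

Let $K$ be the kernel of $\rho_f$ in $\Gamma(2)$, and $M=K\backslash\H$. The group $K$ is commensurable with $K_f$. By (F1), Theorem~\ref{theo:example} therefore reduces to
\begin{equation}\label{eq:bounds}
7/64\le\lambda_0(K)<4/25.
\end{equation}

The image $G$ of $\Gamma(2)$ is the $(3,\infty,\infty)$ triangle group. The map $S\to G\backslash\H$ sends two cusps of $S$ to the two cusps of $G$ with local degree one. It sends the third cusp, whose monodromy has order $3$, to the cone point. So it has degree one, and $\tau$ identifies $M$ with $\H\setminus\mathcal P$, where $\mathcal P$ is the set of centres of the reflection tiling by regular ideal hexagons. In particular $\int_S\Lambda=4\pi/3$, while $S$ has area $2\pi$.

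\subsubsection{The upper bound in \eqref{eq:bounds}}

Put the third cusp at $\infty$, with stabilizer generated by $z\mapsto z+2$, and let $t=\frac\pi3\Im z$. Then $\tau$ is a holomorphic function of $e^{\pi iz/3}$ on the unit disc, and the Schwarz--Pick lemma gives $\Lambda\le t^2/\sinh^2t$. Take $\psi=t^{1/5}$ on the cusp $\{t\ge1\}$, where the area element is $\frac{2\pi}3t^{-2}dt$, and $\psi=1$ elsewhere. Then
\begin{align*}
\frac3{2\pi}\int_S\Bigl(|\nabla\psi|^2+\frac\Lambda4\psi^2-\frac4{25}\psi^2\Bigr)
&\le\frac1{15}+\frac12+\frac14\int_1^\infty\frac{t^{2/5}-1}{\sinh^2t}dt-\frac4{25}\Bigl(3+\frac23\Bigr)\\
&\le-\frac1{50}+\frac1{10}\int_1^\infty\frac{t-1}{\sinh^2t}dt.
\end{align*}
The last integral equals $-\log(1-e^{-2})<0.15$, so the total is negative. The proof of \eqref{eq:average} does not need $G$ to be torsion-free, and we get $\lambda_0(K)<4/25$.

\subsubsection{The hyperbolic metric of $\H\setminus\mathcal P$}

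In the rest of this section, distances, integrals and differential operators refer to the metric $ds$ of the target plane $\H$. Write $e^\mu ds$ for the hyperbolic metric of $M$. Around $p\in\mathcal P$ use the polar angle $\vartheta$ and the coordinate $t$ given by $\coth t=\cosh d(\cdot,p)$, so that $ds^2=(dt^2+d\vartheta^2)/\sinh^2t$. The disc inscribed in the hexagon centred at $p$ is $D_p=\{t>t_0\}$, where $\coth t_0=2$. Put $r=t-t_0+\frac12$.

\begin{lemm}\label{lemm:metric}
One has $e^{2\mu}\le2$ outside the discs $D_p$, and $e^\mu\le(\sinh t)/r$ in each $D_p$.
\end{lemm}

\begin{proof}
Let $q(\cdot,p)=t\coth t-1$, which is $2\pi$ times the Green function of $\Delta+2$. Thus $\int_\H q(\zeta,\cdot)=\pi$. For $\zeta\notin D_p$, the mean value property gives $\int_{D_p}q(\zeta,\cdot)=3\pi q(\zeta,p)$. Hence $\sum_pq(\zeta,p)\le1/3$ outside the discs.

The hyperbolic metric of $\H\setminus\{p\}$ is $e^{\mu_p}ds$ with $\mu_p=\log(\sinh t/t)$. With $x_n=(t/n\pi)^2$ one has $\mu_p=\sum_{n\ge1}\log(1+x_n)$ and $q=2\sum_{n\ge1}x_n/(1+x_n)$. So $\mu_p\le\frac12(1+x_1)q\le0.516\,q$ for $t\le t_0=\frac12\log3$. Put $\nu=\sum_p\mu_p$. The metric $e^\nu ds$ is complete on $M$ and has curvature
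\[-e^{-2\nu}\Bigl(1+\sum_p(e^{2\mu_p}-1)\Bigr)\ge-1.\]
By the Ahlfors--Yau Schwarz lemma, $\mu\le\nu$. (This is a form of Solynin's submultiplicativity of the hyperbolic metric; see~\cite{KR}.) The first claim follows, since $\mu\le0.172$ outside the discs.

On the circles $\partial D_p$ we can do better. At each ideal vertex take the horoball tangent to the discs of the adjacent hexagons. These horoballs and the discs are pairwise disjoint. Solving $(\Delta+2)u=2\pi\one_{\{y>1\}}$ shows that the integral of $q(\zeta,\cdot)$ over a horoball at distance $d$ from $\zeta$ is $\frac\pi3e^{-2d}$. A point $\zeta\in\partial D_p$ is seen from $p$ at angles $\pi/6\pm\vartheta$ from two consecutive vertices, with $|\vartheta|\le\pi/6$. For their horoballs, $e^d=a_\pm/(2-\sqrt3)$, where $a_\pm=2-\sqrt3\cos(\pi/6\pm\vartheta)$. With $b=1-\cos\vartheta\le1/4$,
\[\frac1{a_+}+\frac1{a_-}=\frac{1+3b}{1/4+3b^2}\ge4,\qquad\text{so}\qquad\frac1{a_+^2}+\frac1{a_-^2}\ge8.\]
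Therefore $\sum_{p'}q(\zeta,p')\le\frac13\bigl(1-\frac83(2-\sqrt3)^2\bigr)<0.27$, and $\mu(\zeta)<0.14<\log(2/\sqrt3)$.

As $\sinh t_0=1/\sqrt3$, this is the second claim on $\partial D_p$. On $D_p\setminus\{p\}$ both $e^\mu ds$ and $r^{-1}\sinh t\,ds$ have curvature $-1$ and a cusp at $p$, where their ratio tends to $1$. The maximum principle finishes the proof.
\end{proof}

\subsubsection{The lower bound in \eqref{eq:bounds}}

Let $\psi>0$ be locally $C^{1,1}$ on $M$, and consider the vector field $\mathcal Z=-\nabla\log\psi-\frac1{2\psi^2}\nabla\log\Im\zeta$. For $u\in C_c^\infty(M)$, expanding $\int|\nabla u+u\mathcal Z|^2\ge0$ gives $\int|\nabla u|^2\ge\int(\operatorname{div}\mathcal Z-|\mathcal Z|^2)u^2$. The mixed terms cancel, and
\[\psi\,(\operatorname{div}\mathcal Z-|\mathcal Z|^2)=\Delta\psi+\frac{2\psi^2-1}{4\psi^3}.\]
The Dirichlet integral is conformally invariant, so it suffices to find $\psi$ with
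\begin{equation}\label{eq:super}
\Delta\psi+\frac{2\psi^2-1}{4\psi^3}\ge\frac7{64}e^{2\mu}\psi.
\end{equation}
Outside the discs take $\psi=1$; then \eqref{eq:super} holds by Lemma~\ref{lemm:metric}. In $D_p$ take
\[\psi=(2r)^{1/8}-\tfrac14I(t),\qquad I(t)=\int_{t_0}^t(\coth x-1)\,dx.\]
Then $\psi(t_0)=1$ and $\psi'(t_0)=0$. Moreover $\psi'\ge0$, because
\[\coth t-1=2/(3e^{2(t-t_0)}-1)\le(2r)^{-1}\le(2r)^{-7/8}.\]
Finally,
\[\Delta\psi=-\psi''\sinh^2t=\frac7{64}\,\frac{\sinh^2t}{r^2}\Bigl(\psi+\frac I4\Bigr)-\frac14.\]
By Lemma~\ref{lemm:metric}, only the term $-1/4$ remains to be compensated. Where $1\le\psi\le8/5$, we have $2\psi^2-1\ge\psi^3$. Where $\psi>8/5$, we have $r>21$ and $I>0.4$, so $\frac7{64}r^{-2}I\sinh^2t>1$. This proves \eqref{eq:super}, and with it Theorem~\ref{theo:example}.\qed

\appendix
\section{The singularity of the resolvent}\label{sect:appendix}

We prove Proposition~\ref{prop:sqrt}, in the setting of \S\ref{sect:counting} with $3/4<\delta<1$. Unless stated otherwise, $\lambda=s(1-s)$ with $s\in[\delta,1]$, and constants are uniform in $s$. Inequalities between operators are inequalities between their integral kernels. We often use that the spectral radius $r(T)$ of an operator $T\ge0$ belongs to its spectrum. In particular, $r(T)<1$ if the kernel $\sum_kT^k$ defines a bounded operator.

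The \emph{Farey graph} has vertex set $\mathbb Q\cup\{\infty\}$, with $p/q\sim p'/q'$ when $|pq'-p'q|=1$. The group $G$ acts freely on its oriented edges, with finitely many orbits. We may compose $\tau$ with any element of $\pslz$, so what is proved at the vertex $\infty$ holds at every vertex.

\subsection{A square summability estimate}

For $a\in G$ put
\[g_s(a)=\sum_{\rho(\gamma)=a}e^{-sd(i,\gamma i)}.\]
This is finite for $s\ge\delta$ by (F3). The Green function of $\H$ is locally integrable, and comparable to $e^{-sd}$ for $d\ge1$. So, for a compact $Q\subset M$ with non-empty interior,
\begin{equation}\label{eq:green}
R_\lambda\one_{aQ}(x)\asymp g_s(b^{-1}a),\qquad x\in bQ,\quad a,b\in G.
\end{equation}
The next argument follows~\cite{GL,DG}.

\begin{lemm}\label{lemm:l2}
For every $d$, the sum of $g_\delta(a)^2$ over all $a\in G$ such that $a\infty$ is within Farey distance $d$ of $\infty$ is finite.
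\end{lemm}

\begin{proof}
Let $s>\delta$. By \eqref{eq:green}, $R_\lambda\one_{aQ}\ge c\,g_s(a)R_\lambda\one_Q$ on $Q$, hence everywhere by the maximum principle. Evaluating on $b^{-1}Q$ gives $g_s(ba)\ge c_1g_s(b)g_s(a)$, with $c_1>0$ independent of $s$. Also $g_s\in\ell^2(G)$, since $R_\lambda\one_Q\in L^2(M)$. If $\mathcal C\subset G$ freely generates a semigroup, the powers of $c_1^2\sum_{\mathcal C}g_s^2$ are therefore bounded. So $\sum_{\mathcal C}g_s^2\le c_1^{-2}$, and this persists at $s=\delta$.

Let $\mathsf a=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $\mathsf b=\begin{psmallmatrix}1&0\\1&1\end{psmallmatrix}$. For each $k$, the set $\mathcal C_k$ of words $\mathsf a^{n_1}\mathsf b^{n_2}\cdots\mathsf b^{n_{2k}}$, $n_i\ge1$, that lie in $G$ freely generates a semigroup. Every $a\in G$ can be written $bwb'$, with $b,b'\in\{1,\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}\}$ and $w$ a possibly empty word in $\mathsf a,\mathsf b$. The number of syllables of $w$ is, up to a constant, the length of the continued fraction of $a\infty$, so it is bounded in terms of $d$. For each pair $b,b'$ fix words $w_1$, starting with $\mathsf a$, and $w_2$, ending with $\mathsf b$, congruent to $b$ and $b'$ modulo the normal core of $G$ in $\pslz$. Then $w_1ww_2\in\mathcal C_k$ with $k$ bounded, and $g_\delta(a)\asymp g_\delta(w_1ww_2)$.
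\end{proof}

\subsection{A walk on the Farey graph}

Fix $y_*\in(1/2,\sqrt3/2)$. Let $B_\infty=\{\Im\zeta>y_*\}$ and $B_{a\infty}=aB_\infty$ for $a\in\pslz$. These horoballs cover $\H$, and two of them meet exactly when their base points are adjacent. The segment $[-\frac12,\frac12]+iy_*$ of $\partial B_\infty$ lies in $B_0$. Its translates by $\pslz$ divide each $\partial B_\xi$ into arcs, one inside $B_\eta$ for each $\eta\sim\xi$. We choose $y_*$ so that no $\partial B_\xi$ contains a critical value of $\tau$ or the image of a puncture.

Let $O_\xi=\tau^{-1}(B_\xi)\subset M$. It has finitely many components, each mapping onto $B_\xi$ up to punctures. Its boundary $\Sigma_\xi$ is smooth. It is divided into compact \emph{blocks} $A_{\xi\eta}\subset O_\eta$, the preimages of the above arcs. For $Z:L^2(\Sigma_\eta)\to L^2(\Sigma_\xi)$ put
\[\|Z\|_1=\sum_{A,A'}\|\one_AZ\one_{A'}\|_{\HS},\]
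the sum of the Hilbert--Schmidt norms over all pairs of blocks. This dominates the operator norm $\|Z\|$, and
\begin{equation}\label{eq:norm}
\|ZTZ'\|_1\le\|Z\|_1\|T\|\,\|Z'\|_1,\qquad\|\one_ATZ'\|_1\le\|T\|\,\|Z'\|_1.
\end{equation}

Let $R^\xi_\lambda$ and $\mathsf p_\xi(x,y)$ be the Dirichlet resolvent and the Poisson kernel of $\Delta-\lambda$ on $O_\xi$. Both are power series in $\lambda$ with non-negative coefficients. For $\xi\sim\eta$, define $J^{\xi\eta}:L^2(\Sigma_\eta)\to L^2(\Sigma_\xi)$ by the kernel
\[J^{\xi\eta}(x,y)=\one_{A_{\xi\eta}}(x)\,\mathsf p_\eta(x,y),\]
and put $J^{\xi\eta}=0$ for other pairs. Let $\chi_y$ be the indicator of the ball of small radius $\epsilon$ about $y\in\Sigma_\xi$. The boundary gradient estimate, applied to the Dirichlet Green function, gives
\begin{equation}\label{eq:poisson}
\mathsf p_\xi(x,y)\le C_\epsilon R^\xi_\lambda\chi_y(x)\qquad\text{if }d(x,\Sigma_\xi)\ge2\epsilon.
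\end{equation}

\begin{lemm}\label{lemm:step}
There is $\lambda_1>\lambda_0$ such that the Dirichlet spectrum of $P\backslash O_\infty$ lies in $[\lambda_1,\infty)$. For compact $Q\subset O_\infty$, let $p_n$ be the supremum of $\mathsf p_\infty$ on $Q\times A_{\infty n}$. Then $\sum_np_n<\infty$ for $0\le\lambda<\lambda_1$, and $\sum_n|n|^{1/2}p_n<\infty$ for $\lambda=\lambda_0$. In particular, the $J^{\xi\eta}$ are $\|\cdot\|_1$-holomorphic on a disc about $\lambda=0$ of radius larger than $\lambda_0$.
\end{lemm}

\begin{proof}
The surface $P\backslash O_\infty$ is the union of a relatively compact part and finitely many cusps, so its essential spectrum is $[1/4,\infty)$. Suppose it had a Dirichlet eigenvalue at most $\lambda_0$. By (F2), the eigenfunction extended by zero would minimize the Rayleigh quotient of $P\backslash M$. It would then be an eigenfunction vanishing on an open set, which is impossible. This gives $\lambda_1$.

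Let $f\ge0$ be smooth, $P$-invariant, compactly supported modulo $P$, and equal to $1$ within distance $\epsilon$ of $\Sigma_\infty$. Put $w=|\tau|^{1/2}$. By \eqref{eq:poisson} and Harnack's inequality, the two sums converge if $R^\infty_\lambda f$ and $R^\infty_{\lambda_0}(fw)$, respectively, are finite. The first is finite for $\lambda<\lambda_1$.

Let $\psi=R^\infty_{\lambda_0}f$. At height $y$ in a cusp of $P\backslash O_\infty$, square integrable solutions of $\Delta u=\lambda_0u$ and their gradients are $O(y^{1-\delta})$. This applies to $\psi$ and to the Dirichlet Green function of $P\backslash O_\infty$. By the Schwarz--Pick lemma, $|\nabla w|+|\Delta w|\le(\Im\tau)^{1/2}=O(y^{1/2})$. Hence
\[(\Delta-\lambda_0)(\psi w)\ge fw-f_1,\qquad f_1=(\psi+2|\nabla\psi|)(\Im\tau)^{1/2},\]
where $f_1$ is $P$-invariant and $O(y^{3/2-\delta})$. Now $R^\infty_{\lambda_0}f_1$ is finite, because
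\[\int_1^\infty y^{1-\delta}\,y^{3/2-\delta}\,\frac{dy}{y^2}<\infty\qquad\text{for }\delta>3/4.\]
The non-negative supersolution $\psi w+R^\infty_{\lambda_0}f_1$ dominates $R^\infty_{\lambda_0}(fw)$.
\end{proof}

Give a path $\xi_0,\dots,\xi_n$ in the Farey graph the weight $J^{\xi_0\xi_1}\cdots J^{\xi_{n-1}\xi_n}$. Let $\cG^{\xi\eta}$ be the total weight of the paths of positive length from $\xi$ to $\eta$. Let $\cK_\alpha^{\xi\eta}$ be the total weight of the paths from $\xi$ to $\eta$ that avoid the vertex $\alpha$, including the trivial path if $\xi=\eta$.

Start Brownian motion in a block $A_{\xi\eta}$, run it until it leaves $O_\eta$, and repeat from the block of $\Sigma_\eta$ reached. Each step covers a definite distance, so these stopping times tend to infinity. For $\varphi\ge0$ the strong Markov property gives
\begin{equation}\label{eq:markov}
(R_\lambda\varphi)|_{\Sigma_\xi}=b_\xi+\sum_\eta\cG^{\xi\eta}b_\eta,\qquad b_\eta=\sum_{\eta'\sim\eta}\one_{A_{\eta\eta'}}R^{\eta'}_\lambda\varphi.
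\end{equation}
Together with \eqref{eq:poisson}, this yields $\cG^{\xi\eta}(x,y)\le CR_\lambda\chi_y(x)$. By \eqref{eq:green} and Lemma~\ref{lemm:l2}, the sum of $\|\one_A\cG^{\xi\eta}\one_{A'}\|_\HS^2$ over the $G$-orbits of pairs of blocks with $\xi,\eta$ at bounded distance is finite. A pair of distinct vertices has trivial stabilizer, and the pairs $(j,j+k)$ are inequivalent for distinct $|k|$. Therefore:
\begin{equation}\label{eq:HS}
\begin{gathered}
\cG^{\xi\eta}\ (\xi\ne\eta)\ \text{ and }\ \one_A\cG^{\xi\xi}\ \text{ are Hilbert--Schmidt},\\
\sup_{j\in\Z}\|\cG^{j,j+k}\|\to0\quad\text{as }|k|\to\infty.
\end{gathered}
\end{equation}

A path from $m\in\Z$ to $n\in\Z$ that avoids $\infty$ visits every integer in between. For $m<n$ this gives $\cK_\infty^{mn}\le\cG^{m,m+k}\cG^{m+k,m+2k}\cdots$, the last factor ending at $n$, and likewise for $m>n$. Fix $k$ large. We obtain $\theta<1$ such that, for every vertex $\alpha$ with neighbours $(\alpha_n)_{n\in\Z}$ listed in order,
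\begin{equation}\label{eq:fan}
\|\cK_\alpha^{\alpha_m\alpha_n}\|\le C\theta^{|m-n|},\qquad m\ne n.
\end{equation}

\subsection{Excursions}

An \emph{interval} $I$ is an open arc of $\R\cup\{\infty\}$ whose endpoints are adjacent vertices. Its \emph{apex} $\zeta$ is their common neighbour in $I$. For $\alpha\in\partial I$, let $I_\alpha\subset I$ be the interval with endpoints $\alpha$ and $\zeta$. We call $I$ a \emph{parent} of $I_\alpha$. Each interval has two parents, and their apexes are its two endpoints.

For $\alpha,\beta\in\partial I$, possibly equal, let $U_I^{\alpha\beta}$ be the total weight of the paths from $\alpha$ to $\beta$ whose intermediate vertices lie in $I$ and include $\zeta$. Its kernel vanishes unless $x\in\Sigma_\alpha^I$, where $\Sigma^I_\xi=\bigcup_{\eta\in I}A_{\xi\eta}$. Let $\cB$ be the Banach lattice of $G$-equivariant families of kernels $Z_I^{\alpha\beta}$ on $\Sigma^I_\alpha\times\Sigma_\beta$, with norm $\max\|Z_I^{\alpha\beta}\|_1$.

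\begin{lemm}\label{lemm:U}
The family $U=U(\lambda)$ belongs to $\cB$. Moreover, for $I=(n,+\infty)$,
\[\sum_{j,j'\in\Z}|j-j'|^{1/2}\|\one_{A_{\infty j}}U_I^{\infty\infty}\one_{A_{\infty j'}}\|_\HS<\infty.\]
\end{lemm}

\begin{proof}
List the neighbours of $\alpha$ and of $\beta$ in $I$ in order as $(\alpha_m)_{m\ge0}$ and $(\beta_l)_{l\ge0}$, with $\alpha_0=\beta_0=\zeta$. Cutting a path at its last visit to $\zeta$ gives
\[U_I^{\alpha\beta}\le\Bigl(\sum_{m\ge0}J^{\alpha\alpha_m}\cK_\alpha^{\alpha_m\zeta}\Bigr)\Bigl(J^{\zeta\beta}+\sum_{l\ge1}\cK_\beta^{\zeta\beta_l}J^{\beta_l\beta}\Bigr).\]
The $m$-th term on the left has its rows in the block $A_{\alpha\alpha_m}$ and has norm $O(\theta^m)$. For $m\ge1$ this follows from \eqref{eq:fan}, and for $m=0$ the term is dominated by $\cG^{\alpha\zeta}$. Both claims now follow from \eqref{eq:norm}, \eqref{eq:fan} and Lemma~\ref{lemm:step}.
\end{proof}

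Being a power series with non-negative coefficients, $U(\lambda)$ is thus holomorphic for $|\lambda|<\lambda_0$ and continuous on $[0,\lambda_0]$.

Let $Y$ be the total weight of the first return paths from $\infty$ to $\infty$. Sorting them by the smallest integer visited, we get $Y=\sum_{n\in\Z}U^{\infty\infty}_{(n,+\infty)}$.

\begin{lemm}\label{lemm:nondeg}
The operator $Y$ has spectral radius less than $1$ on $L^2(\Sigma_\infty)$ and on $L^2(P\backslash\Sigma_\infty)$. Hence every $\cG^{\xi\xi}$ is bounded.
\end{lemm}

\begin{proof}
It suffices to treat $\lambda=\lambda_0$. Choose a union of blocks $\Sigma$ that is a fundamental domain for $P\cong\Z$. Then $Y$ is convolution by a sequence $Y_n\ge0$ of operators on $L^2(\Sigma)$. Put $\hat Y(\vartheta)=\sum_nY_ne^{in\vartheta}$. By Lemma~\ref{lemm:U},
\[\|\hat Y(\vartheta)-\hat Y(0)\|\le C|\vartheta|^{1/2}.\]
By positivity, $\|\hat Y(\vartheta)^k\|\le\|\hat Y(0)^k\|$. So both spectral radii in the statement equal $r=r(\hat Y(0))$.

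Suppose $r\ge1$, and let $0<z<1/r$. Then $\sum_{k\ge1}z^kY^k\le\cG^{\infty\infty}$. By Parseval's identity and \eqref{eq:HS}, the integral $\int_{-\pi}^\pi\|(1-z\hat Y(\vartheta))^{-1}-1\|_\HS^2\,d\vartheta$ is bounded independently of $z$. On the other hand $1-r^{-1}\hat Y(0)$ is not invertible, so
\[\|(1-z\hat Y(\vartheta))^{-1}\|\ge\frac1{\|z\hat Y(\vartheta)-r^{-1}\hat Y(0)\|}\ge\frac c{r^{-1}-z+|\vartheta|^{1/2}}.\]
Letting $z\to1/r$ would make $1/|\vartheta|$ integrable, a contradiction.
\end{proof}

\subsection{The fixed point equation}

For $Z\in\cB$ and an interval $I$ with apex $\zeta$, put
\begin{gather*}
H_I^{\alpha\zeta}=J^{\alpha\zeta}+Z_{I_\alpha}^{\alpha\zeta},\qquad H_I^{\zeta\beta}=J^{\zeta\beta}+Z_{I_\beta}^{\zeta\beta},\qquad Y_I(Z)=\sum_{I'\subset I,\ \zeta\in\partial I'}Z_{I'}^{\zeta\zeta},\\
W_I=(1-Y_I(Z))^{-1},\qquad\Psi(\lambda,Z)_I^{\alpha\beta}=H_I^{\alpha\zeta}\,W_I\,H_I^{\zeta\beta}.
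\end{gather*}
The intervals $I'$ fall into finitely many orbits of the stabilizer of $\zeta$, so Schur's test gives $\|Y_I(Z)\|\le C\|Z\|_\cB$.

A path that crosses an interval from one endpoint to the other through its interior visits the apex. A loop based at $\zeta$ with all other vertices in $I\setminus\{\zeta\}$ is counted by exactly one $U_{I'}^{\zeta\zeta}$, namely for the smallest $I'$ containing these vertices. Cutting paths at their visits to $\zeta$, we therefore get
\begin{equation}\label{eq:fixed}
U(\lambda)=\Psi(\lambda,U(\lambda)).
\end{equation}
By Lemma~\ref{lemm:nondeg}, $r(Y_I(U))<1$. So $\Psi$ is a holomorphic $\cB$-valued map near each point $(\lambda,U(\lambda))$, $0\le\lambda\le\lambda_0$, and all its derivatives there are non-negative. Let $D=D_\lambda$ be its derivative in $Z$ at that point. In the next two proofs, $H$ and $W$ are evaluated at $Z=U(\lambda)$.

\begin{lemm}\label{lemm:ess}
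The essential spectral radius of $D$ is at most $\theta<1$.
\end{lemm}

\begin{proof}
We have $D=D_1+D_2+D_3$, where the $(I,\alpha,\beta)$ entries of $D_1Z$, $D_2Z$ and $D_3Z$ are
\[Z_{I_\alpha}^{\alpha\zeta}W_IH_I^{\zeta\beta},\qquad H_I^{\alpha\zeta}W_IZ_{I_\beta}^{\zeta\beta},\qquad H_I^{\alpha\zeta}W_IY_I(Z)W_IH_I^{\zeta\beta}.\]
Each $H$ is a $\|\cdot\|_1$-limit of operators of finite rank. By \eqref{eq:norm}, a map $T\mapsto HTH'$ is thus compact from the operator norm to $\|\cdot\|_1$. So $D_3$, $D_1D_2$ and $D_2D_1$ are compact, and hence so is $D^n-D_1^n-D_2^n$.

Let $I_0=I$ and $I_{j+1}=(I_j)_\alpha$, and let $\alpha_j$ be the apex of $I_j$. Then
\[(D_1^nZ)_I^{\alpha\beta}=Z_{I_n}^{\alpha\alpha_{n-1}}\Bigl[W_{I_{n-1}}H_{I_{n-1}}^{\alpha_{n-1}\alpha_{n-2}}\cdots W_{I_1}H_{I_1}^{\alpha_1\alpha_0}\Bigr]W_IH_I^{\zeta\beta}.\]
The bracket counts, once each, paths from $\alpha_{n-1}$ to $\alpha_0$ that avoid $\alpha$, cut at their first visits to $\alpha_{n-2},\dots,\alpha_0$. By \eqref{eq:fan}, $\|D_1^n\|=O(\theta^n)$. Cutting at last visits gives the same bound for $D_2$.
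\end{proof}

\begin{lemm}\label{lemm:irr}
The operator $D$ is irreducible: if $Z\ge0$ is non-zero, then for some $N$ all entries of $\sum_{n\le N}D^nZ$ are positive almost everywhere.
\end{lemm}

\begin{proof}
We first show that $\bigcup_{\eta\in I}O_\eta$ is connected for every interval $I$. The set $B_I=\bigcup_{\eta\in I}B_\eta$ is connected and contains a half-plane, so it contains a $G$-translate of any compact set. Join the points of a regular fibre of $\tau$ by paths in $M$, and translate these paths into $\tau^{-1}(B_I)$. Every component of $\tau^{-1}(B_I)$ meets the translated fibre, so there is only one.

Suppose that components $O\subset O_\eta$ and $O'\subset O_{\eta'}$ meet, with $\eta\neq\eta'$. They share a component of $\tau^{-1}(B_\eta\cap B_{\eta'})$, which maps properly onto $B_\eta\cap B_{\eta'}$ once punctures are filled. So $\partial O\cap A_{\eta\eta'}\cap O'$ has positive length, and from there $J^{\eta\eta'}$ is positive on all of $\partial O'$. With the connectedness just proved, this shows that, almost everywhere,
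\begin{equation}\label{eq:pos}
H_I^{\alpha\zeta}W_I>0\ \text{ on }\Sigma_\alpha^I\times\Sigma_\zeta,\qquad W_IH_I^{\zeta\beta}>0\ \text{ on }\Sigma_\zeta^I\times\Sigma_\beta.
\end{equation}

Now let $Z_{I'}^{\xi\zeta}\ne0$. Let $I$ be the parent of $I'$ with apex $\zeta$, so that $I'=I_\alpha$ and $\xi\in\{\alpha,\zeta\}$. Using $D_1$ if $\xi=\alpha$ and $D_3$ if $\xi=\zeta$, we get $(DZ)_I^{\alpha\beta}\ge Z'W_IH_I^{\zeta\beta}$ for both $\beta\in\partial I$, where $Z'\ge0$ has the same non-zero columns as $Z_{I'}^{\xi\zeta}$. Choose $\eta$ with $Z'\one_{A_{\zeta\eta}}\ne0$.

If $\eta\in I$, then by \eqref{eq:pos} almost every column of $(DZ)_I^{\alpha\alpha}$ is non-zero. Otherwise $\eta\in\partial I$, and $(DZ)_I^{\alpha\eta}\ge Z'J^{\zeta\eta}$ has non-zero columns in every block, so the first case can be arranged at the next step.

Once a diagonal entry has almost every column non-zero, $D_3$ and \eqref{eq:pos} make all four entries at a parent positive almost everywhere. In the same way this property passes, at each further step, to both parents. Every interval contains a $G$-translate of any given one, so every interval is reached.
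\end{proof}

We use the following form of the Perron--Frobenius theorem~\cite[V.5.2]{Sc}. If the spectral radius of an irreducible positive operator on a Banach lattice is a pole of the resolvent, then it is an algebraically simple eigenvalue, with a strictly positive eigenvector $e$ and a strictly positive eigenfunctional $\ell$. By the last two lemmas, this applies to $D_\lambda$ whenever $r(D_\lambda)\ge1$.

\begin{lemm}\label{lemm:dichotomy}
Either $U(\lambda)$ extends holomorphically to a neighbourhood of $\lambda_0$, or it is a holomorphic function of $t=\sqrt{\lambda_0-\lambda}$ near $t=0$ with
\[U(\lambda)=U(\lambda_0)-te+O(t^2),\]
where all entries of $e\in\cB$ are positive almost everywhere.
\end{lemm}

\begin{proof}
For $\lambda<\lambda_0$, differentiating \eqref{eq:fixed} gives $U'\ge D_\lambda U'$, where $U'\ge0$ is non-zero. Applying $\ell$ rules out $r(D_\lambda)>1$. Isolated eigenvalues move continuously, so $r(D_{\lambda_0})\le1$. If $r(D_{\lambda_0})<1$, the implicit function theorem gives the first alternative.

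Let $r(D_{\lambda_0})=1$. Then $1-D_{\lambda_0}$ has kernel $\mathbb Ce$ and image $\ker\ell$. The vectors $\partial_\lambda\Psi$ and $\partial_Z^2\Psi(e,e)$ are non-negative. They are non-zero, since their entries dominate $(\partial_\lambda J^{\alpha\zeta})W_IH_I^{\zeta\beta}$ and $e_{I_\alpha}^{\alpha\zeta}e_{I_\beta}^{\zeta\beta}$. So $\ell$ is positive on both. By the implicit function theorem, the solutions of $Z=\Psi(\lambda,Z)$ near $(\lambda_0,U(\lambda_0))$ form a holomorphic curve $(\lambda(\sigma),Z(\sigma))$, with tangent $(0,e)$ at $\sigma=0$. Differentiating twice and applying $\ell$ gives
\[\lambda''(0)\,\ell(\partial_\lambda\Psi)+\ell(\partial_Z^2\Psi(e,e))=0,\]
so $\lambda''(0)<0$. Thus the curve can be parametrized by $t$, with $\lambda=\lambda_0-t^2$. By continuity $U(\lambda)$ lies on it, and $U(\lambda)\le U(\lambda_0)$ selects the branch. It remains to rescale $e$.
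\end{proof}

\subsection{Proof of Proposition~\ref{prop:sqrt}}

Call a quantity \emph{regular} if it has the form $\Theta(\lambda,U(\lambda))$, where $\Theta$ is holomorphic near $(\lambda_0,U(\lambda_0))$ and has non-negative derivative in $Z$ at that point. We show that $R_\lambda\varphi(z_0)$ is regular. Write $\cK=\cK_\infty$.

Fix a vertex $\beta\ne\infty$. Choose a finite set $V\ni\beta$ of rationals, with smallest and largest elements $-N$ and $N$ for an integer $N\geq1$, such that consecutive elements are adjacent. It contains all integers between $-N$ and $N$. For $\xi,\eta\in V$ put
\[\mathsf Q^{\xi\eta}=J^{\xi\eta}+\sum_IU_I^{\xi\eta},\]
where $I$ runs over the intervals disjoint from $V\cup\{\infty\}$ with $\xi,\eta\in\partial I$. Cutting paths at their visits to $V$ gives $(\cK^{\xi\eta})_{\xi,\eta\in V}=\sum_k\mathsf Q^k$. This operator is bounded, by \eqref{eq:HS} and Lemma~\ref{lemm:nondeg}. So $r(\mathsf Q)<1$, and these $\cK^{\xi\eta}$ are regular. For an integer $n>N$, cutting at last visits gives
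\[\cK^{\beta n}=\cK^{\beta N}T_N\cdots T_{n-1},\qquad T_j=H_{(j,+\infty)}^{j,j+1}W_{(j,+\infty)}.\]
Since $T_j\cdots T_{j+k-1}\le\cK^{j,j+k}$, these products have norm less than $1/2$ for a fixed large $k$, by \eqref{eq:fan}. There are finitely many of them modulo $P$, so the bound persists near $(\lambda_0,U(\lambda_0))$. The case $n<-N$ is symmetric. Hence all $\cK^{\beta n}$, $n\in\Z$, are regular, and their extensions decay exponentially in $n$ on a common neighbourhood.

Now apply \eqref{eq:markov}, and write $u_\xi=(R_\lambda\varphi)|_{\Sigma_\xi}$. The support of $\varphi$ meets no $O_\eta$ with $\eta\ne\infty$. So the only non-zero $b_\eta$ are the $b_n=\one_{A_{n\infty}}R_\lambda^\infty\varphi$, $n\in\Z$. They are permuted by $P$, and holomorphic near $\lambda_0$ by Lemma~\ref{lemm:step}. Cutting paths at their visits to $\infty$, we get
\[u_\infty=(1-Y)^{-1}\sum_{m,n\in\Z}J^{\infty m}\cK^{mn}b_n,\qquad u_\beta=\sum_{n\in\Z}\cK^{\beta n}(b_n+J^{n\infty}u_\infty)\quad(\beta\ne\infty).\]
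By Lemma~\ref{lemm:nondeg}, $u_\infty$ is regular with values in $L^2(P\backslash\Sigma_\infty)$, and then $u_\beta$ is regular with values in $L^2(\Sigma_\beta)$. Choose a vertex $\xi$ with $z_0\in O_\xi$. By Lemma~\ref{lemm:step},
\[R_\lambda\varphi(z_0)=R_\lambda^\xi\varphi(z_0)+\int_{\Sigma_\xi}\mathsf p_\xi(z_0,y)u_\xi(y)\,dy\]
is regular, say equal to $\Theta(\lambda,U(\lambda))$.

As a function of $\lambda$, this is a power series with non-negative coefficients. It converges at $\lambda_0$ and, by (F1), diverges beyond $\lambda_0$. By Pringsheim's theorem it is singular at $\lambda_0$, so the second alternative of Lemma~\ref{lemm:dichotomy} holds. Therefore $R_\lambda\varphi(z_0)=F(t)$, with $F$ holomorphic and $F'(0)=-\partial_Z\Theta(e)$.

All contributions to $\partial_Z\Theta(e)$ are non-negative. The derivative of $u_\infty$ in the direction $e$ is at least $\sum_ne^{\infty\infty}_{(n,+\infty)}u_\infty$, which is positive almost everywhere on $\Sigma_\infty$. The walk started at $z_0$ reaches the vertex $\infty$ with positive probability. Hence $\partial_Z\Theta(e)>0$, that is, $F'(0)<0$.\qed

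\end{document}
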